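\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
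\DeclareMathOperator{\Tr}{Tr}

\title{On the lower tail of the rightmost eigenvalue of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the law of the rightmost eigenvalue of an $n\times n$ matrix with independent identically distributed complex entries is universal far below the Gumbel window. For entries with light tails, the probability that all eigenvalues have real part at most $1+s/\sqrt n$ is $\exp(-(I(s)+o(1))n^{1/4})$ for every $s\in\mathbb R$, with an explicit function $I$ that does not depend on the entry distribution. No density is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In May's model of a large ecosystem \cite{May}, the deviations of $n$ populations from equilibrium obey
\begin{equation}\label{ode}
\frac{\mathrm d}{\mathrm dt}\mathbf u(t)=(-I+gX)\mathbf u(t),
\end{equation}
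where $g>0$ and $X$ has independent, identically distributed (i.i.d.) centred entries of variance $1/n$. Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $X$ and put
\[
\alpha=\alpha(X):=\max_i\Re\sigma_i .
\]
All solutions of \eqref{ode} decay if and only if $g\alpha<1$. The distribution function of $\alpha$ is therefore the probability that the system is stable.

Cipolloni, Erd\H os, Schr\"oder and Xu \cite{CESX} proved that, for complex entries, the variables $\mathfrak G_n$ defined by
\begin{equation}\label{three}
\alpha=1+\sqrt{\frac{\gamma_n}{4n}}+\frac{\mathfrak G_n}{\sqrt{4n\gamma_n}},\qquad
\gamma_n:=\frac{\log n-5\log\log n-\log(2\pi^4)}2,
\end{equation}
are tight. For Gaussian entries (the Ginibre ensemble) it was known that $\mathfrak G_n$ is asymptotically Gumbel \cite{Bender,CESXG}. Cipolloni, Erd\H os and Xu \cite{CEX} extended the Gumbel law to general complex entries, and Hu and Ma \cite{HM} studied the speed of convergence. Xu and Zeng \cite{XZ} obtained polynomially small upper bounds on the right tail of $\alpha$ for i.i.d.\ matrices, as well as large deviation principles in the Gaussian case. At a fixed distance from the unit circle, Han \cite{Han} found the exponential rate of the right tail of the spectral radius for a class of sub-Gaussian laws. For bounded densities he also bounded its left tail by $e^{-cn^2}$.

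By \eqref{three}, the system is unstable with high probability already at May's threshold $g=1$. How likely is it to be stable nevertheless? The event $\{\alpha<1\}$ lies at $\mathfrak G_n=-\gamma_n$, and it requires about $n^{1/4}$ eigenvalues to be absent. None of the results above identifies a probability of this size outside the Gaussian case. We show that it is universal on the logarithmic scale. If $\E e^{|\sqrt n x_{11}|^a}<\infty$ for some $a>1$, then for $r=1+s/\sqrt n$,
\begin{equation}\label{intro}
\log\P(\alpha\le r)=\big(1+O(n^{-c})\big)\log\P^{\Gin}(\alpha\le r)=-(1+o(1))\,n^{1/4}I(s),
\end{equation}
uniformly in $-C\le s\le C\sqrt{\log n}$. Here
\begin{equation}\label{I}
I(s):=-\frac1\pi\int_0^\infty\sqrt u\,\log\Phi(2s+u)\dd u,
\end{equation}
and $\Phi$ is the standard normal distribution function. Formula \eqref{intro} covers the polynomially small right tail, the Gumbel window, the doubly exponential left tail and the critical window $r=1+O(n^{-1/2})$ at once. For the spectral radius of the Ginibre ensemble, the counterpart of the function $I$ was found in \cite{LGMS}.

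We now describe the method. The proofs in \cite{CESX,CEX} combine Girko's formula with the local law for the Hermitization of $X-z$. The exceptional events of the local law are only known to have probability $n^{-D}$, which is much larger than the probability we wish to compute. We use neither tool, and proceed in three steps.

First, we bound the event $\{\alpha\le r\}$ from both sides by events that involve only the singular values of $X-z$ on a scale $\eta$ slightly below $n^{-3/4}$. There is no eigenvalue where the resolvent is small. Conversely, by the maximum principle, a circle encloses an eigenvalue if the resolvent is larger somewhere inside than on the circle.

Second, we compare the logarithms of the probabilities of such events for two ensembles. This is a Green function comparison \cite{TV,EYY} for a free energy, in the spirit of Chatterjee \cite{Cha}; for Wigner matrices, tail estimates by comparison appear in \cite{EX}. Our only a priori input is a weak, averaged delocalization bound. It is proved by a geometric argument related to \cite{RV}, and it fails with probability much smaller than $e^{-n^{1/4}}$. The third order terms need an additional cancellation. In \cite{CESX} such cancellations come from an iterated expansion in unmatched indices. Here we use an exact symmetry, together with an interpolation in which every index has its own random clock.

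Third, we show for the Ginibre ensemble that the two bounding events have almost the same probability on the logarithmic scale. This uses the Schur decomposition, through a product formula of the kind known for eigenvector overlaps \cite{CM,BD}.

\subsection*{Notations and conventions}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $n$ and of the spectral parameters. All statements are for sufficiently large $n$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. For a set $I$ of indices, $A_I$ consists of the rows of $A$ in $I$, and $\Pi_I$ is the coordinate projection. The closed disk with centre $w$ and radius $t$ is $B(w,t)$. Integrals over subsets of $\C$ are with respect to Lebesgue measure. Finally, $\Gamma_k$ is a sum of $k$ independent standard exponential variables, and $\bar\Phi=1-\Phi$.

\section{Main result and the proof ingredients}

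\subsection{Statement of the main result}
Let $X$ be an $n\times n$ matrix with i.i.d.\ entries $x_{ij}\stackrel{\mathrm d}{=}n^{-1/2}\chi$.

\begin{assumption}\label{ass}
The complex random variable $\chi$ does not depend on $n$ and has finite moments of all orders. Moreover, $\E\chi=\E\chi^2=0$ and $\E|\chi|^2=1$.
\end{assumption}

This is the assumption of \cite{CESX} without the condition on the density. Set
\[
\Lambda(r)=\Lambda_n(r):=-\log\P^{\Gin}(\alpha\le r).
\]

\begin{theorem}\label{main}
Let $X$ satisfy Assumption~\ref{ass}, and fix $C_0,D,\kappa>0$. There is $c>0$ such that, for all large $n$ and all $r\ge1-C_0n^{-1/2}$,
\begin{equation}\label{mainbound}
e^{-(1+n^{-c})\Lambda(r)-n^{-D}}\le\P(\alpha\le r)\le e^{-(1-n^{-c})\Lambda(r)+n^{-D}}+n^2\,\P\big(|\chi|>n^{1/4-\kappa}\big).
\end{equation}
Moreover, uniformly in $-C_0\le s\le\log n$,
\begin{equation}\label{Lambda}
\Lambda\big(1+s/\sqrt n\big)=(1+o(1))\,n^{1/4}I(s).
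\end{equation}
\end{theorem}

Under Assumption~\ref{ass} alone, the last term in \eqref{mainbound} is smaller than any power of $n$. Hence $\sup_r|\P(\alpha\le r)-\P^{\Gin}(\alpha\le r)|\lesssim n^{-c}$. In particular, Theorem~\ref{main} contains the main theorem of \cite{CESX} and the Gumbel law for $\alpha$ from \cite{CEX}.

The function $I$ is positive, continuous and decreasing. The tail asymptotics of $\Phi$ give
\begin{equation}\label{Iasy}
I(s)=(1+o(1))\frac{e^{-2s^2}}{2\sqrt2\,\pi(2s)^{5/2}}\quad(s\to\infty),\qquad
I(s)=(1+o(1))\frac{8\,|2s|^{7/2}}{105\pi}\quad(s\to-\infty).
\end{equation}

\begin{corollary}\label{cor}
Assume in addition that $\E e^{|\chi|^a}<\infty$ for some $a>1$. This holds, for instance, if $\chi$ is bounded or sub-Gaussian.
\begin{enumerate}
\item[(i)] For every $C>0$ there is $c>0$ such that \eqref{intro} holds uniformly in $-C\le s\le C\sqrt{\log n}$.
\item[(ii)] If $|t_n|=o(\sqrt{\log n})$, then $\P(\mathfrak G_n\le t_n)=\exp\big(-(1+o(1))e^{-t_n}\big)$.
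\item[(iii)] Let $g=1-s/\sqrt n$ with $s\in\mathbb R$ fixed. The probability that all solutions of \eqref{ode} decay is $\exp\big(-(I(s)+o(1))n^{1/4}\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{Lambda} and \eqref{Iasy}, we have $n^{-2C^2}\lesssim\Lambda\lesssim n^{1/4}$ in the range of (i). Take $D=2C^2+1$ and choose $\kappa$ with $a(1/4-\kappa)>1/4$. The last term in \eqref{mainbound} is then at most $n^{-D}e^{-\Lambda}$, and (i) follows. For (ii), insert $2s=\sqrt{\gamma_n}+t_n/\sqrt{\gamma_n}$ in \eqref{Iasy}. Part (iii) follows from (i) and the continuity of $I$.
\end{proof}

\subsection{Proof ingredients}\label{ingr}
We may assume that $\kappa\le1/20$. Fix $\tau>0$ sufficiently small depending only on $\kappa$, and put
\[
\eta:=n^{-3/4-\tau},\qquad M:=n^{1/4+\tau},\qquad\lambda:=(\log n)^2 .
\]
Let $\mu$ be the law of $\chi$ conditioned on $|\chi|\le n^{1/4-\kappa}$. Let $\nu$ be the standard complex Gaussian law, conditioned in the same way. We write $\P^\mu,\E^\mu$ and $\P^\nu,\E^\nu$ for the corresponding i.i.d.\ ensembles.

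We count the small singular values of $X-z$ by
\[
y(z):=\Tr\frac{\eta^2}{(X-z)^*(X-z)+\eta^2},\qquad u_z:=e^{-y(z)} .
\]
Clearly $y(z)\le\eta^2\|(X-z)^{-1}\|_{\HS}^2$, and $y(\sigma_i)\ge1$. Since singular values are $1$-Lipschitz in $z$,
\begin{equation}\label{lip}
|y(z)-y(z')|\le n^2|z-z'| .
\end{equation}

\begin{lemma}\label{maxpr}
If a closed disk contains no eigenvalue and $y\le1/3$ on its boundary, then $y\le1/2$ on the disk.
\end{lemma}

\begin{proof}
On the boundary, every singular value $s$ satisfies $\eta^2/(s^2+\eta^2)\le1/3$. Hence $\eta^2/s^2\le\frac32\eta^2/(s^2+\eta^2)$, and so $\eta^2\|(X-z)^{-1}\|_{\HS}^2\le1/2$ there. This function is subharmonic on the disk.
\end{proof}

Consider a deterministic family of at most $n^{100}$ functions $l_{ab}=\pm u_{z(a,b)}+c_{ab}$, where $c_{ab}\in\mathbb R$ and $1/2\le|z(a,b)|\le2n$. Define
\begin{equation}\label{F}
\Xi:=\max_a\min_bl_{ab},\qquad S:=\sum_a\Big(\sum_be^{-\lambda l_{ab}}\Big)^{-1},\qquad\Psi:=\frac{MS}{1+S},\qquad F:=e^{-\Psi}.
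\end{equation}
We have $n^{-100}\le Se^{-\lambda\Xi}\le n^{100}$. Therefore $e^{-M}\le F\le1$ and, for every fixed $D$,
\begin{equation}\label{soft}
\Xi\le-\tfrac1{100}\ \Longrightarrow\ F\ge e^{-n^{-D}},\qquad\quad
\Xi\ge\tfrac1{100}\ \Longrightarrow\ F\le e^{-M/2}.
\end{equation}

\begin{proposition}\label{gft}
For every $D>0$, uniformly over all $F$ of the form \eqref{F},
\[
\log\E^\mu F=\big(1+O(n^{-1/5})\big)\log\E^{\Gin}F+O(n^{-D}).
\]
\end{proposition}

For the Gaussian input, let $\ell=n^{-1/2-\epsilon}$ and let $\cL=\frac\ell4(\mathbb Z+\ii\mathbb Z)$. Define
\[
\Theta_w:=\min_{\ell/2\le t\le\ell}\ \max_{|z-w|=t}\eta^2\|(X-z)^{-1}\|_{\HS}^2 ,
\]
and consider the events
\begin{align*}
\cA&:=\big\{y(z)\le\tfrac1{10}\text{ whenever }\Re z\ge r-\ell,\ |z|\le n\big\},\\
\cB&:=\big\{\text{there are $i$ and $w\in\cL$ with }\Re\sigma_i>r+2\ell,\ |\sigma_i-w|\le\ell/4,\ \Theta_w\le\tfrac1{10}\big\}.
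\end{align*}

\begin{proposition}\label{gin}
For all $C_0,D>0$ there is $\epsilon\in(0,\tau/4]$ such that, for $1-C_0n^{-1/2}\le r\le2$,
\[
\P^{\Gin}(\cA)\ge e^{-(1+n^{-\epsilon/2})\Lambda(r)-O(n^{-D})},\qquad
\P^{\Gin}(\cB^c)\le e^{-(1-n^{-\epsilon/2})\Lambda(r)+O(n^{-D})}.
\]
\end{proposition}

\subsection{Comments on the scope of the result}
We expect that $\log\P(\alpha\le r)$ is asymptotic to $-\Lambda(r)$ whenever $r\uparrow1$. We do not prove this when $1-r$ is polynomially larger than $n^{-1/2}$. There one would have to exclude that eigenvalues are removed by making a few singular values superpolynomially small, which $y$ cannot detect. We also do not know whether the last term in \eqref{mainbound} can be dropped. Finally, as in \cite{CESX}, we treat only complex entries. The proof of Proposition~\ref{gft} also works for real ones, but that of Proposition~\ref{gin} uses the determinantal structure.

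In Section~\ref{sec:proof} we deduce \eqref{mainbound} from the two propositions, which are proved in Sections~\ref{sec:gft} and~\ref{sec:gin}. The Gaussian asymptotics \eqref{Lambda} is proved in the appendix.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By monotonicity we may assume $r\le2$, since $\Lambda(2)$ is smaller than any power of $n$. By \eqref{Lambda} we have $\Lambda(r)\lesssim n^{1/4}$, so that
\begin{equation}\label{negl}
e^{-M/2}\le n^{-D}e^{-2\Lambda(r)} .
\end{equation}
Constants in front of $n^{-c}$ and $n^{-D}$ can be removed by changing $c$ and $D$.

\smallskip\noindent\emph{Step 1: the lower bound.}
Let $\cZ$ be an $n^{-3}$-net of $\{\Re z\ge r,\ |z|\le n\}$ with $O(n^8)$ points. Let $F^-$ be defined by \eqref{F} with
\[
\Xi^-:=\max_{z\in\cZ}\big(e^{-1/2}-u_z\big).
\]
Under $\P^\mu$ we have $\|X\|\le n$. Thus, if $\alpha>r$, then \eqref{lip} gives $y\ge1-1/n$ at some point of $\cZ$, and so $\Xi^-\ge1/100$. On $\cA$ we have $\Xi^-\le-1/100$. By \eqref{soft},
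\[
\P^\mu(\alpha\le r)\ge\E^\mu F^--e^{-M/2},\qquad\E^{\Gin}F^-\ge e^{-n^{-D}}\P^{\Gin}(\cA).
\]
Also $\P(\alpha\le r)\ge(1-n^{-D})\P^\mu(\alpha\le r)$, by Assumption~\ref{ass}. Propositions~\ref{gft} and~\ref{gin} and \eqref{negl} now give the first inequality in \eqref{mainbound}.

\smallskip\noindent\emph{Step 2: the upper bound.}
Consider all triples $(w,t,z_0)$ of the following kind. The point $w\in\cL$ satisfies $\Re w>r+\ell$ and $|w|\le n$. The radius $t$ belongs to an $n^{-3}$-net of $[\ell/2,\ell]$, and $z_0$ belongs to an $n^{-3}$-net of $B(w,\ell/4)$. Let $\cZ_{w,t}$ be an $n^{-3}$-net of the circle $|z-w|=t$. Define $F^+$ by \eqref{F} with
\[
\Xi^+:=\max_{(w,t,z_0)}\min\Big\{e^{-3/4}-u_{z_0},\ \min_{z\in\cZ_{w,t}}\big(u_z-e^{-1/4}\big)\Big\}.
\]
Suppose that $\alpha\le r$. By Lemma~\ref{maxpr} and \eqref{lip}, for each triple either $y(z_0)\le1/2$, or $y\ge1/3-1/n$ at some point of $\cZ_{w,t}$. Hence $\Xi^+\le-1/100$. On $\cB\cap\{\|X\|\le n/2\}$, some triple has $y(z_0)\ge1-1/n$ and $y\le1/10+2/n$ on $\cZ_{w,t}$. Hence $\Xi^+\ge1/100$ there. Since $\P^{\Gin}(\|X\|>n/2)\le e^{-n}$, we obtain
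\[
\P^\mu(\alpha\le r)\le e^{n^{-D}}\E^\mu F^+,\qquad\E^{\Gin}F^+\le\P^{\Gin}(\cB^c)+2e^{-M/2}.
\]
Finally, $\P(\alpha\le r)\le\P^\mu(\alpha\le r)+n^2\P(|\chi|>n^{1/4-\kappa})$. The two propositions and \eqref{negl} give the second inequality in \eqref{mainbound}.\qed

\section{Green function comparison: Proof of Proposition~\ref{gft}}\label{sec:gft}

In this section $f\preceq g$ means that $f\le n^{C\tau}g$ for large $n$, with an absolute constant $C$. We assume $D\ge1$. Let $\cZ$ be the set of points $z(a,b)$ in \eqref{F}.

For $q\in[0,1]^n$, let $\P_q$ be the ensemble with independent entries in which $\sqrt n\,x_{ij}$ has law
\[
\nu+q_iq_j(\mu-\nu).
\]
These laws have uniformly bounded moments. Their moments of order at most two agree with the Gaussian ones up to errors smaller than any power of $n$. Put
\[
G=G^z:=\begin{pmatrix}-\ii\eta&X-z\\(X-z)^*&-\ii\eta\end{pmatrix}^{-1},\qquad
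g_i(z):=1+n\eta\Im\big(G_{ii}+G_{n+i,n+i}\big).
\]
Then $y(z)=\frac\eta2\Im\Tr G$, and the Ward identity reads $\eta\|Ge_x\|^2=\eta\|G^*e_x\|^2=\Im G_{xx}$.

\subsection{A priori bounds with exponentially small failure probability}

\begin{lemma}\label{deloc}
There is a set $\mathcal G$ of matrices with $\P_q(\mathcal G^c)\le e^{-2M}$ for all $q$, such that on $\mathcal G$, for all $z\in\cZ$,
\begin{equation}\label{delocb}
\max_{x,x'}|G_{xx'}|\preceq1,\qquad\max_ig_i\preceq n^{1/4},\qquad\frac1n\sum_ig_i^3\preceq(1+y)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=n^{1/4+2\tau}$. Write $X=X^\flat+X^\sharp$, where $X^\sharp$ consists of the entries of modulus greater than $n^{\tau-1/2}$. Each entry is of this kind with probability at most $n^{-3}$. So, outside an event of probability $n^{-m}$, there are at most $m$ of them. Then $\|X^\sharp\|\le\sqrt m\,n^{-1/4}\le1/4$, and the set $\cR$ of their row and column indices has at most $2m$ elements.

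We use Talagrand's inequality \cite{Tal}. It says that a convex $1$-Lipschitz function of independent variables bounded by $K$ deviates from its median by more than $Kt$ with probability at most $4e^{-ct^2}$. Let $0\le P\le1$ be a deterministic matrix and $b$ a deterministic row vector. Then
\begin{align}
\|X_I^\flat P^{1/2}\|^2&\preceq(\Tr P+|I|+m)/n,\label{conc1}\\
\|(X_i^\flat-b)P^{1/2}\|^2&\ge\Tr P/(4n)\qquad\text{if }\Tr P\ge n^{3\tau}m,\label{conc2}
\end{align}
outside events of probability $n^{-2|I|}e^{-m}$ and $e^{-m}$, respectively. For \eqref{conc1}, apply the inequality to $\|v^*X_I^\flat P^{1/2}\|$, whose second moment is $O((1+\Tr P)/n)$, with $v$ in a $\frac12$-net of the unit sphere of $\C^I$. For \eqref{conc2}, note that the left side has mean at least $(1-o(1))\Tr P/n$.

Fix $z\in\cZ$ and let $A=X-z$. For the scales $\rho=2^k\eta\le n^2$, $k\ge0$, put
\[
P_\rho:=\rho^2(A^*A+\rho^2)^{-1},\qquad y_\rho:=\Tr P_\rho\le(\rho/\eta)^2y .
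\]
Define $P_\rho^{(I)}$ in the same way after deleting the rows $I$ of $A$. This matrix is independent of $X_I$. It satisfies $P_\rho\le P_\rho^{(I)}\le1$ and $\Tr P_\rho^{(I)}\le y_\rho+|I|$.

By a union bound, outside an event of probability $n^Ce^{-m}$, the bound \eqref{conc1} holds with $P=P_\rho^{(I)}$ and \eqref{conc2} holds with $P=P_\rho^{(\{i\})}$ and $b=ze_i^*$, for all $z,\rho,I,i$. We require the same for $X^*-\bar z$. The remainder of the proof is deterministic.

\smallskip\noindent\emph{The number of small singular values.}
By the Schur complement formula,
\[
y_\rho=\Tr\frac{\rho^2}{AA^*+\rho^2}=\sum_i\frac{\rho^2}{\rho^2+A_iP_\rho^{(\{i\})}A_i^*}.
\]
If $y_\rho\ge n^{3\tau}m$, then \eqref{conc2}, used for $i\notin\cR$, gives $y_\rho\le2m+4n^2\rho^2/y_\rho$. Since $m\preceq n\eta$, in all cases
\begin{equation}\label{weg}
y_\rho\preceq n\rho .
\end{equation}

\noindent\emph{Singular vectors.}
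Let $E_\rho$ be the spectral projection of $A^*A$ onto $[0,\rho^2]$. Then $E_\rho\le2P_\rho\le2P_\rho^{(I)}$. For $I\supset\cR$ and a unit vector $v$ in the range of $E_\rho$, we have
\[
zv_I=X^\flat_Iv+X_I^\sharp v-A_Iv,\qquad\|X_I^\sharp v\|\le\|v_I\|/4,\qquad\|A_Iv\|\le\rho .
\]
Use $|z|\ge1/2$ and \eqref{conc1}, and enlarge an arbitrary set $I$ to $I\cup\cR$. This gives, for every $I$,
\begin{equation}\label{proj}
\|\Pi_IE_\rho\|^2\preceq\frac{y_\rho}n+\rho^2+\frac{|I|+n^{1/4}}n .
\end{equation}
The same holds for the left singular vectors.

By \eqref{weg} and \eqref{proj}, $\|E_\rho e_i\|^2\preceq\rho$; this is trivial if $\rho>1$. Split the spectral decomposition of $G$ into dyadic scales. By the Cauchy--Schwarz inequality, each scale contributes $\preceq\rho^{-1}\cdot\rho$ to $|G_{xx'}|$. This proves the first bound in \eqref{delocb}, and the second follows from it.

For the third, we use $\Tr\Pi_IE_\rho\le\min\{|I|,2y_\rho\}\|\Pi_IE_\rho\|^2$. Take the factor $|I|$ for the first two terms in \eqref{proj}, and the factor $2y_\rho$ for the last one. Since $P_\eta\le4\sum_\rho(\eta/\rho)^2E_\rho$, we get
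\[
n\Tr\Pi_IP_\eta\preceq\sum_\rho\frac{\eta^2}{\rho^2}\Big(y_\rho(|I|+n^{1/4})+n\rho^2|I|\Big)\preceq(1+y)(|I|+n^{1/4}).
\]
Together with the bound for $X^*-\bar z$, this shows that $\sum_{i\in I}g_i\preceq(1+y)(|I|+n^{1/4})$. So the $k$-th largest of the $g_i$ is $\preceq(1+y)(1+n^{1/4}/k)$. Summing the cubes finishes the proof.
\end{proof}

\subsection{Derivatives of the observable}
For $e=(i,j)$, let $\partial_e$ be the derivative with respect to either the real or the imaginary part of $\sqrt n\,x_{ij}$. Put $\omega_i(z):=\big(g_i(z)/(1+y(z))\big)^{1/2}$. By \eqref{delocb} and H\"older's inequality, on $\mathcal G$ we have
\begin{equation}\label{holder}
\omega_i(z)\preceq n^{1/8},\qquad\sum_i\prod_{l=1}^k\omega_i(z_l)\preceq n\qquad(k\le6,\ z,z_l\in\cZ).
\end{equation}

\begin{lemma}\label{deriv}
Let $X\in\mathcal G$ and $1\le k\le6$. There is a probability measure $\pi$ on $\cZ^k$, depending only on $X$ and $k$, with the following property. If $X'$ is obtained from $X$ by changing at most two entries, each by at most $2n^{-1/4-\kappa}$, then for all $e_l=(i_l,j_l)$,
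\begin{equation}\label{derivb}
|\partial_{e_1}\cdots\partial_{e_k}F(X')|\preceq n^{-k/2}\,n^{-1/4}\Psi F\int\prod_{l=1}^k\omega_{i_l}(z_l)\omega_{j_l}(z_l)\dd\pi .
\end{equation}
The right side is evaluated at $X$.
\end{lemma}

\begin{proof}
Primes indicate evaluation at $X'$. We have $G'=G-G\Delta G'$, where $\Delta$ has at most four nonzero entries, each $O(n^{-1/4})$. This gives first $\max|G'_{xx'}|\preceq1$, and then
\[
\|G'e_x\|\le\|Ge_x\|+n^{-1/4+C\tau}\max_{x'}\|Ge_{x'}\| .
\]
By the Ward identity and \eqref{delocb}, $g_i'\lesssim g_i+n^{-1/4+C\tau}\lesssim g_i$.

A derivative of $y$ of order $k$ is a sum of boundedly many terms. Each is $n^{-k/2}$ times a product of $k-1$ entries of $G$ and one entry of $\eta G^2$. The latter satisfies $|\eta(G^2)_{xx'}|\le(\Im G_{xx}\Im G_{x'x'})^{1/2}$. For $k=1$, the indices $x,x'$ are $i_1$ and $n+j_1$. For $k\ge2$, they belong to $e_l$ and $e_{l'}$ with $l\ne l'$. Since $g_i\ge1$, we obtain
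\[
|\partial_ey'|\preceq n^{-1/2},\qquad|\partial_{e_1}\cdots\partial_{e_k}y'|\preceq n^{-k/2-1/4}\prod_l(g_{i_l}g_{j_l})^{1/2}.
\]
Integrating the first bound from $X$ to $X'$ gives $|y'-y|\preceq n^{-1/4-\kappa}$. As $e^{-y}(1+y)^k\lesssim1$, it follows that
\begin{equation}\label{du}
\max_z|u_z'-u_z|\le\frac1{\lambda M},\qquad
|\partial_{e_1}\cdots\partial_{e_k}u_z'|\preceq n^{-k/2-1/4}\prod_l\omega_{i_l}(z)\omega_{j_l}(z).
\end{equation}
Here we used that $\tau$ is small compared with $\kappa$.

Now view $\Psi$ as a function of $u=(u_z)_{z\in\cZ}$. Let $S_a=(\sum_be^{-\lambda l_{ab}})^{-1}$. The tensor of $j$-th derivatives of $S_a$ is $\lambda^jS_a$ times a sum of boundedly many signed products of the probability weights $S_ae^{-\lambda l_{ab}}$ and of Kronecker deltas. Each such product has total mass at most one. All these weights, as well as $S_a$ and $S$, change by a bounded factor when $u$ moves by $1/\lambda$ in the maximum norm. Moreover, $\psi(S)=S/(1+S)$ satisfies $S^j|\psi^{(j)}(S)|\lesssim\psi(S)$. Hence
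\[
\sum_{z_1,\dots,z_j}\ \sup_{\|u'-u\|_\infty\le1/(\lambda M)}\big|\partial_{u_{z_1}}\cdots\partial_{u_{z_j}}\Psi(u')\big|\lesssim\lambda^j\Psi(u).
\]
In particular $|\Psi(u')-\Psi(u)|\lesssim1$ in this neighbourhood. The same sum with $F$ in place of $\Psi$ is therefore $\lesssim\lambda^j(\Psi+\Psi^j)F$.

Apply the chain rule. By \eqref{du}, a term with $j$ derivatives in $u$ carries a factor $n^{-j/4}$. Since $\Psi\le M$, we have $n^{-j/4}(\Psi+\Psi^j)\preceq n^{-1/4}\Psi$. Normalizing the suprema of the $u$-derivatives, and averaging over the partitions in the chain rule, defines $\pi$.
\end{proof}

For arbitrary $X$, the derivatives of $F$ of order at most six are bounded by $n^C$. Since $F\ge e^{-M}$, the complement of $\mathcal G$ contributes less than any power of $n$ times $\E_qF$ to the expectations below. We will not mention it again.

\subsection{Interpolation}
Put
\[
Z(q):=\E_qF,\qquad\cN(q):=n^{-1/4}\E_q[\Psi F]+n^{-D}Z(q)\preceq Z(q).
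\]
Let $X^{e\to x}$ be $X$ with the entry $e$ replaced by $x/\sqrt n$. Let $D_ef(X):=\int f(X^{e\to x})(\mu-\nu)(\mathrm dx)$. The function $Z$ is a polynomial, and
\begin{equation}\label{dZ}
\partial_{q_i}Z=2q_i\E_qD_{ii}F+\sum_{j\ne i}q_j\E_q(D_{ij}+D_{ji})F .
\end{equation}

To estimate $D_ef$ we expand $f(X^{e\to x})$ at $x=0$. The terms of order at most two have coefficients smaller than any power of $n$. They are absorbed in $\cN$ by \eqref{derivb}. The remainder of order $k\in\{3,4\}$ is bounded by a constant times the supremum of the $k$-th derivatives over $|x|\le n^{1/4-\kappa}$.

Let $K_e(X)$ be the term of order three in this expansion of $D_eF$. It is a linear combination, with bounded coefficients, of the derivatives $\partial_e^3F(X^{e\to0})$. Define
\[
\cT_i(q):=\sum_{j\ne i}q_j\E_q(K_{ij}+K_{ji}).
\]

\begin{lemma}\label{four}
We have $\cT_i(q)=0$ if $q_i=0$. Moreover, for all $q$,
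\begin{equation}\label{fourb}
|\partial_{q_i}Z|\le Z,\qquad\sum_i|\partial_{q_i}Z-\cT_i|\preceq\cN,\qquad\sum_i|\partial_{q_i}\cT_i|\preceq\cN .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=1-2e_ie_i^*$. Then $F(JXJ)=F(X)$, because $JXJ-z$ and $X-z$ have the same singular values. If $e$ is an off-diagonal position in row or column $i$, it follows that $F((JXJ)^{e\to x})=F(X^{e\to-x})$. Hence $K_e(JXJ)=-K_e(X)$. When $q_i=0$, row and column $i$ have the symmetric law $\nu$. So $X$ and $JXJ$ have the same distribution, and $\cT_i=0$.

The three estimates follow from \eqref{derivb} and \eqref{holder}. In each case we display the factor that multiplies $n^{-1/4}\Psi F$, suppressing the arguments $z_l$.

For the first, use the third order remainder in \eqref{dZ}. The factor is $n^{-3/2}\omega_i^3\sum_j\omega_j^3\preceq n^{-1/8}$.

For the second, use the third order remainder on the diagonal and the fourth order remainder elsewhere. The factor is
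\[
n^{-3/2}\sum_i\omega_i^6+n^{-2}\sum_{i,j}\omega_i^4\omega_j^4\preceq1 .
\]

For the third, apply \eqref{dZ} with $K_e$ in place of $F$. This produces the terms $D_{e'}K_e$, where $e\ne e'$ both lie in row or column $i$ and $e$ is off-diagonal. We use the third order remainder in $e'$. The factor is
\[
n^{-3}\sum_{i,j,l}\omega_i^6\omega_j^3\omega_l^3\preceq1 .\qedhere
\]
\end{proof}

The last two bounds in \eqref{fourb} hold only after summation over $i$ at a common $q$. On the other hand, the cancellation in $\cT_i$ is seen by moving $q_i$ alone to zero. The following random path lets us use both facts.

\begin{proof}[Proof of Proposition~\ref{gft}]
Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$. For $t>0$ put
\[
q_i(t):=\min\{1,\xi_i/t\},\qquad\bar Z(t):=\E_\xi Z(q(t)).
\]
Then $|q_i'(t)|\le\frac2{t(1+t)}\one_{q_i<1}$. Condition on the other coordinates and on $q_i<1$. Then $q_i$ is uniform on $[0,t_1]$, where $t_1=\min\{1,1/t\}$. Since $\cT_i$ vanishes at $q_i=0$, we have $|\cT_i|\le\int_0^{t_1}|\partial_{q_i}\cT_i|\dd q_i$ on this interval. Therefore
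\[
\E_\xi\big[\one_{q_i<1}|\cT_i|\big]\le\E_\xi|\partial_{q_i}\cT_i| .
\]
Summing over $i$ and using \eqref{fourb}, we get
\[
|\bar Z'(t)|\preceq\frac{\E_\xi\,\cN(q(t))}{t(1+t)} .
\]
By Jensen's inequality for the concave function $-x\log x$, we have $\E_\xi\E_q[\Psi F]\le-\bar Z\log\bar Z$. Hence $f(t):=-\log\bar Z(t)\ge0$ satisfies
\[
|f'(t)|\preceq\frac{n^{-1/4}f(t)+n^{-D}}{t(1+t)} .
\]
Let $t_0=n^{-D-1}$. Gronwall's inequality on $[t_0,\infty)$ gives
\[
f(t_0)=\big(1+O(n^{-1/5})\big)f(\infty)+O(n^{1-D}).
\]

It remains to identify the endpoints. By the first bound in \eqref{fourb}, changing one coordinate of $q$ changes $\log Z$ by at most one. Since $q_i(t_0)<1$ with probability $t_0$,
\[
(1-t_0)^n\le\bar Z(t_0)/\E^\mu F\le(1+2t_0)^n .
\]
At the other end, $\bar Z(\infty)=\E^\nu F$. This differs from $\E^{\Gin}F\ge e^{-M}$ by at most $n^2e^{-n^{2/5}}$. As $D$ is arbitrary, the proposition follows.
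\end{proof}

\section{Ginibre estimates: Proof of Proposition~\ref{gin}}\label{sec:gin}

In this section $X$ is a complex Ginibre matrix. We use two classical facts; see \cite{Gin} and \cite[Chapter~6]{HKPV}. Let $\varphi_k(z)=(n^{k+1}/(\pi k!))^{1/2}z^ke^{-n|z|^2/2}$. The first fact is
\begin{equation}\label{andr}
\E\prod_ih(\sigma_i)=\det T[h],\qquad T[h]:=\Big(\int h\,\overline{\varphi_k}\varphi_l\Big)_{k,l=0}^{n-1}.
\end{equation}
The second concerns the Schur form of $X$, with the eigenvalues in random order. Its entries above the diagonal are independent complex Gaussians of variance $1/n$, independent of the eigenvalues.

\subsection{Conditioning on a hole}
The eigenvalue density is
\begin{equation}\label{rho}
\varrho(z)=\sum_{k<n}|\varphi_k(z)|^2=\frac n\pi\P(\Gamma_n>n|z|^2)\le\frac n\pi e^{-n(|z|-1)_+^2}.
\end{equation}
Let $r_0=1-(C_0+1)n^{-1/2}$. The matrix $\theta:=T[\one_{|z|>r_0}]$ is diagonal, with entries $\theta_k=\P(\Gamma_{k+1}>nr_0^2)\le1-c$. Put
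\[
\varrho_*:=\sum_{k<n}\frac{|\varphi_k|^2}{1-\theta_k}\lesssim\varrho .
\]
Let $\cD=\{\Re z>r'\}$ with $r'\ge r_0$. Then $0\le T[\one_\cD]\le\theta$ and $e^{-\Lambda(r')}=\det(1-T[\one_\cD])$. In particular $\int_\cD\varrho\le\Lambda(r')$. For $h\ge0$, formula \eqref{andr} gives
\begin{equation}\label{cond}
\E\prod_i(\one_{\cD^c}+h)(\sigma_i)\le e^{-\Lambda(r')}\det\big(1+(1-\theta)^{-1}T[h]\big)\le\exp\Big(-\Lambda(r')+\int h\varrho_*\Big).
\end{equation}

\begin{lemma}\label{reg}
For $1-C_0n^{-1/2}\le r\le2$ we have $\Lambda(r-3\ell)-\Lambda(r+2\ell)\lesssim n^{-\epsilon}(\log n)\Lambda(r)+n^{-D}$.
\end{lemma}

\begin{proof}
Apply \eqref{cond} with $r'=r-3\ell$ and $h=\one_{r-3\ell<\Re z\le r+2\ell}$. It shows that the difference is $\lesssim\int h\varrho$. By \eqref{rho}, the region $|z|>1+n^{-1/2}\log n$ contributes $O(n^{-D})$.

For $|x-n|\lesssim\sqrt n\log n$, the density of $\Gamma_n$ changes by a bounded factor on $[x,x+\sqrt n/\log n]$. Hence $|\nabla\log\varrho|\lesssim\sqrt n\log n$ for $||z|-1|\le2n^{-1/2}\log n$. The remaining part of the strip therefore has $\gtrsim n^\epsilon/\log n$ disjoint horizontal translates in $\{\Re z>r\}$, each of comparable $\varrho$-mass. Their total mass is at most $\Lambda(r)$.
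\end{proof}

Let $L:=(\log n)^{3/4}$ and $b_w(z):=(1+n|z-w|^2)^{-1}$.

\begin{lemma}\label{ints}
Uniformly in $|w|\ge r_0$ and $\cD$ as above,
\[
\int b_w\varrho_*\le\Big(\frac12+o(1)\Big)\log n,\qquad\int b_w^{3/2}\varrho_*\lesssim1,\qquad\int_{\cD\cap B(w,2L/\sqrt n)}\varrho_*\lesssim L .
\]
\end{lemma}

\begin{proof}
Let $R=1-L/\sqrt n$. For $k\le n-L\sqrt n$ we have $\theta_k=o(1)$. The numbers $\frac\pi n|\varphi_k(z)|^2$ are the Poisson weights with mean $n|z|^2$. So, for $|z|\le R$, the other values of $k$ contribute $o(n)$ to $\varrho_*(z)$, by Chebyshev's inequality. Thus $\varrho_*\le(1+o(1))n/\pi$ on $B(0,R)$. Moreover,
\[
\frac n\pi\int_{|z|\le R}b_w\le\frac1\pi\int_{|z|\le R}\frac1{|z-w|^2}=-\log\Big(1-\frac{R^2}{|w|^2}\Big)\le\frac12\log n .
\]
The integral of $b_w$ along any circle is $O(n^{-1/2})$. By \eqref{rho}, the region $|z|>R$ therefore contributes $O(L)=o(\log n)$. This proves the first bound. The other two follow from \eqref{rho} and $\cD\subset\{|z|>r_0\}$.
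\end{proof}

\subsection{The resolvent given the eigenvalues}
Let $R_k(z)$ be the resolvent of the upper left $k\times k$ block of the Schur form. Let $N_k$ be the part of the $k$-th column above the diagonal. Put $Y_k:=1+\|R_k\|_{\HS}^2/n$, with $Y_0=1$. Block inversion gives
\[
Y_k=Y_{k-1}\Big(1+\frac{\zeta_k(z)}{n|z-\sigma_k|^2}\Big),\qquad\zeta_k(z):=\frac{1+\|R_{k-1}N_k\|^2}{Y_{k-1}} .
\]
Consequently
\begin{equation}\label{W}
W(z):=\frac{|\det(X-z)|^2+n^{-1}\|\operatorname{adj}(X-z)\|_{\HS}^2}{\prod_k(|z-\sigma_k|^2+n^{-1})}=\prod_k\Big(1+b_z(\sigma_k)(\zeta_k(z)-1)\Big).
\end{equation}

Condition on the eigenvalues and on $N_1,\dots,N_{k-1}$. Then $\zeta_k(z)$ is a convex combination of the constant $1$ and of standard exponential variables. So it has mean one and bounded moments. By Jensen's inequality, for any points $z_l$ and any $t_l\ge0$ with $t=\sum_lt_l\le1/2$, the conditional mean of $\exp\sum_lt_l(\zeta_k(z_l)-1)$ is at most $e^{-t}/(1-t)\le e^{t^2}$. Integrating out $N_n,N_{n-1},\dots$ in turn, we obtain
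\begin{align}
\E\big[W(z)^p\,\big|\,\sigma\big]&\le\exp\Big(C_p\sum_kb_z(\sigma_k)^2\Big)&&\text{for }p\in\mathbb N,\label{mom1}\\
\E\Big[\prod_lW(z_l)^{1/4}\,\Big|\,\sigma\Big]&\le\exp\Big(\sum_k\Big(\sum_lb_{z_l}(\sigma_k)\Big)^2\Big)&&\text{if }\sum_lb_{z_l}\le2\text{ on }\C.\label{mom2}
\end{align}
No independence between different points $z_l$ is needed here.

\begin{lemma}\label{circle}
There is an absolute constant $C$ such that, with
\[
f_w(z):=\log\Big(1+\frac1{n\max\{|z-w|,\ell\}^2}\Big)+Cb_w(z)^{3/2},
\]
we have, for all $p>0$,
\[
\Theta_w^p\le4(n\eta^2)^p\exp\Big(p\sum_kf_w(\sigma_k)\Big)\,\frac n{4\pi}\int_{B(w,2/\sqrt n)}W^p .
\]
\end{lemma}

\begin{proof}
Let $d_k=|\sigma_k-w|$. On the circle $|z-w|=t$,
\[
\eta^2\|(X-z)^{-1}\|_{\HS}^2\le n\eta^2\,W(z)\exp\sum_k\log\Big(1+\frac1{n(d_k-t)^2}\Big).
\]
Choose $t\in[\ell/2,\ell]$ such that the sum is at most its average over this interval. If $d_k\le2\ell$, the average of the $k$-th term is at most $\log(1+1/(n\ell^2))+O(1)$. If $d_k>2\ell$, the term is at most $\log(1+1/(nd_k^2))+O(b_w(\sigma_k)\ell/d_k)$, and $\ell/d_k\lesssim b_w(\sigma_k)^{1/2}$. In both cases the average has a bound of the form $f_w(\sigma_k)$.

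The logarithm of the numerator in \eqref{W} is subharmonic, and $\Delta_z\log(|z-\sigma|^2+n^{-1})=4nb_z(\sigma)^2$. Hence $\log W(z)$ exceeds its average over $B(z,n^{-1/2})$ by at most $O(\sum_kb_w(\sigma_k)^2)$. We absorb this in $f_w$ by enlarging $C$. To conclude, use Jensen's inequality and $B(z,n^{-1/2})\subset B(w,2n^{-1/2})$.
\end{proof}

Below we use that $b_z\lesssim b_w$ for $z\in B(w,2/\sqrt n)$, and that $f_w\le b_w+O(b_w^{3/2})$ outside $B(w,n^{-1/2})$. We now fix
\[
p:=\lceil(D+5)/\tau\rceil,\qquad\epsilon:=\tau/(2p).
\]
Recall that $n\eta^2=n^{-1/2-2\tau}$ and $n\ell^2=n^{-2\epsilon}$.

\subsection{The event $\cA$}
Let $\cD=\{\Re z>r-3\ell\}$, and let $w\in\cL$ satisfy $\Re w>r-2\ell$. By Markov's inequality, Lemma~\ref{circle} and \eqref{mom1},
\[
\P\big(\alpha\le r-3\ell,\ \Theta_w>\tfrac1{10}\big)\lesssim(n\eta^2)^p\,\E\prod_i(\one_{\cD^c}+h)(\sigma_i),
\]
where
\[
h:=e^{pf_w+C_pb_w^2}-1\le pb_w+C_pb_w^{3/2}+C_ph_0,\qquad
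h_0(z):=\frac{\one_{n|z-w|^2\le1}}{(n\max\{|z-w|,\ell\}^2)^p}.
\]
Use the first inequality in \eqref{cond}, Lemma~\ref{ints}, and the bound $\det(1+A+B)\le\det(1+A)e^{\Tr B}$ for $A,B\ge0$. They show that the expectation is at most
\[
e^{-\Lambda(r-3\ell)}\,n^{p/2+o(1)}\det(1+C_pT[h_0]).
\]

The matrix $T[h_0]$ is a compression of the analogous operator on the closed span of all the $\varphi_j$, $j\ge0$. Since $h_0$ is radial about $w$, that operator is diagonal in the orthonormal basis $e^{\ii n\Im(z\bar w)}\varphi_j(z-w)$. Its $j$-th eigenvalue is at most $\|h_0\|_\infty=n^{2\epsilon p}$. For $j\ge p$ it is also at most $\int_0^1x^{j-p}\dd x/j!\le1/j!$. Hence $\det(1+C_pT[h_0])\lesssim n^{2\epsilon p^2}=n^{\tau p}$, and
\[
\P\big(\Theta_w>\tfrac1{10}\,\big|\,\alpha\le r-3\ell\big)\le n^{-\tau p+o(1)} .
\]

There are $O(n^4)$ such points $w$ with $|w|\le2n$. If $\alpha\le r-3\ell$ and $\Theta_w\le1/10$, then $y\le1/10$ on $B(w,\ell/2)$ by the maximum principle. These disks cover the region in the definition of $\cA$. Therefore
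\begin{equation}\label{Abound}
\P(\cA)\ge(1-n^{-D})e^{-\Lambda(r-3\ell)} .
\end{equation}

\subsection{The event $\cB$}
Now let $\cD=\{\Re z>r+2\ell\}$. For $w\in\cL$, let $Q_w$ be the intersection of $\cD$ with the square of side $\ell/4$ centred at $w$. Put
\[
m_w:=(n\ell^2)^{-1/4}\int_{Q_w}\varrho\le1 .
\]
Only points with $m_w>0$ matter. Call $w$ \emph{occupied} if $Q_w$ contains an eigenvalue.

On $\cB^c$, every occupied point has $\Theta_w>1/10$. Choose a maximal subset $\cW$ of the occupied points with mutual distances at least $L/\sqrt n$; it may be empty. Then $|\cW|\le n$, and the following event $\mathcal E_\cW$ occurs:
\begin{itemize}
\item every $w\in\cW$ is occupied and has $\Theta_w>1/10$;
\item all eigenvalues in $\cD$ belong to $U:=\cD\cap\bigcup_{w\in\cW}B(w,2L/\sqrt n)$.
\end{itemize}

We estimate $\P(\mathcal E_\cW)$ for a fixed separated set $\cW$ with $|\cW|\le n$. Put $b:=\sum_{w\in\cW}b_w$. For $k\ge2$, the $k$-th nearest point of $\cW$ to a given $z$ is at distance $\gtrsim L\sqrt{k/n}$. So all terms of $b(z)$ except the largest sum to $O(L^{-2}\log n)=o(1)$. This has two consequences. First, \eqref{mom2} applies to any choice of points $z_w\in B(w,2/\sqrt n)$. Second,
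\begin{equation}\label{b32}
b\le2,\qquad b^{3/2}\lesssim\sum_{w\in\cW}b_w^{3/2}+o(1)\,b .
\end{equation}

If $Q_w$ contains $j$ eigenvalues, then $\one_{j\ge1}\le m_w^{1-j}$. Also $\one_{\Theta_w>1/10}\le(10\Theta_w)^{1/4}$. By Lemma~\ref{circle} with exponent $1/4$ and by \eqref{mom2},
\[
\P(\mathcal E_\cW)\le\prod_{w\in\cW}\big(C(n\eta^2)^{1/4}m_w\big)\ \E\prod_i(\one_{\cD^c}+h)(\sigma_i),
\]
where
\[
h:=\one_U+e^f-1,\qquad f:=Cb^2+\sum_{w\in\cW}\Big(\frac{f_w}4+\one_{Q_w}\log\frac1{m_w}\Big)\ge0 .
\]
On $B(w,n^{-1/2})$, for $w\in\cW$, we have
\[
e^{f(z)}\lesssim(n|z-w|^2)^{-1/4}+\one_{Q_w}(z)(n\ell^2)^{-1/4}m_w^{-1}.
\]
The integral of this bound over that disk against $\varrho_*$ is $O(1)$. Outside these disks, $e^f-1\le b/4+Cb^{3/2}$. Lemma~\ref{ints} and \eqref{b32} therefore give
\[
\int h\varrho_*\le|\cW|\Big(\frac18+o(1)\Big)\log n ,
\]
uniformly in $\cW$. The factor $n^{1/8}$ for each point cancels against $(n\eta^2)^{1/4}=n^{-1/8-\tau/2}$. By \eqref{cond},
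\[
\P(\mathcal E_\cW)\le e^{-\Lambda(r+2\ell)}\prod_{w\in\cW}n^{-\tau/2+o(1)}m_w .
\]
Now sum over $\cW$ and use $\sum_wm_w=n^{\epsilon/2}\int_\cD\varrho\le n^{\epsilon/2}\Lambda(r)$. We obtain
\begin{equation}\label{Bbound}
\P(\cB^c)\le\exp\big(-\Lambda(r+2\ell)+n^{-\tau/4}\Lambda(r)\big).
\end{equation}
Proposition~\ref{gin} follows from \eqref{Abound}, \eqref{Bbound} and Lemma~\ref{reg}.\qed

\appendix
\section{Proof of \eqref{Lambda}}

Let $r=1+s/\sqrt n$ and $T=T[\one_{\Re z>r}]$. Then $\Lambda(r)=-\Tr\log(1-T)$, and $0\le T\le\P(\Gamma_n>nr^2)\le1-c$.

Write $z=1+xn^{-1/2}+\ii vn^{-1/4}$. By Cram\'er's moderate deviation theorem and \eqref{rho}, we have $\varrho(z)=(1+o(1))\frac n\pi\bar\Phi(2x+v^2)$ uniformly for $|x|,v^2\le(\log n)^2$. The rest of the half-plane is negligible by \eqref{rho}. Hence
\begin{equation}\label{trace}
\Tr T=(1+o(1))\frac{n^{1/4}}\pi\int_0^\infty\sqrt u\,\bar\Phi(2s+u)\dd u .
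\end{equation}
If $s\to\infty$, then $\|T\|\to0$, and \eqref{Lambda} follows from \eqref{trace}. Passing to subsequences, we may therefore assume that $s$ converges to a finite limit, which we again call $s$. In this case we use an argument of Kac--Murdock--Szeg\H o type \cite{KMS}.

Let $p_k$ be the density of $\Gamma_{k+1}$. In polar coordinates,
\[
T_{kl}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{\ii(l-k)\phi}a_{kl}(\phi)\dd\phi,\qquad a_{kl}(\phi):=\int_{nr^2/\cos^2\phi}^\infty\sqrt{p_kp_l}\,.
\]
Put $\xi_k=(n-k)n^{-1/2}$, $d=(l-k)n^{-1/4}$ and $\phi=vn^{-1/4}$. The Cauchy--Schwarz and Chernoff inequalities give $a_{kl}\lesssim e^{-c(\xi_k+\xi_l+v^2)}$. Since $a_{kl}$ is even and decreasing in $|\phi|$, an integration by parts gives $|T_{kl}|\le a_{kl}(0)/|k-l|$. Thus
\begin{equation}\label{dom}
n^{1/4}|T_{kl}|\lesssim e^{-c\xi_k}(1+|d|)^{-1}.
\end{equation}
For bounded $\xi_k$ and $d$ we have $\|\sqrt{p_k}-\sqrt{p_l}\|_2\to0$. The central limit theorem then yields
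\begin{equation}\label{entry}
n^{1/4}T_{kl}=\frac1{2\pi}\int e^{\ii dv}a(\xi_k,v)\dd v+o(1),\qquad a(\xi,v):=\bar\Phi(2s+\xi+v^2).
\end{equation}

Starting from $k=n-1$, divide the indices into consecutive blocks of length $N=\lfloor n^{3/8}\rfloor$. Let $\widetilde T$ be block diagonal and zero on the leftover indices. Its block with top index $k$ is the circulant matrix whose eigenvalue at frequency $j\in(-N/2,N/2]$ is $a(\xi_k,2\pi jn^{1/4}/N)$.

By Riemann sums, $\widetilde T$ also satisfies \eqref{entry} for bounded $\xi_k$ and $d$, except for a vanishing fraction of pairs that lie in different blocks. For the same reason, if $G$ is continuous on $[0,1)$ with $G(x)=O(x)$ as $x\to0$, then
\begin{equation}\label{tilde}
n^{-1/4}\Tr G(\widetilde T)\to\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}G(a(\xi,v))\dd v\dd\xi=\frac1\pi\int_0^\infty\sqrt u\,G\big(\bar\Phi(2s+u)\big)\dd u .
\end{equation}
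By \eqref{dom}, \eqref{entry}, \eqref{tilde} and Plancherel's identity, $n^{-1/4}\|T\|_{\HS}^2$ and $n^{-1/4}\|\widetilde T\|_{\HS}^2$ have the same limit. For both matrices, the entries with $\xi_k,|d|\le K$ exhaust this limit as $K\to\infty$. Hence $\|T-\widetilde T\|_{\HS}^2=o(n^{1/4})$.

Take $G(x)=-\log(1-x)-x$. On $[0,1-c]$ we have $|G'(x)|\lesssim x$. The Hoffman--Wielandt inequality therefore gives
\[
|\Tr G(T)-\Tr G(\widetilde T)|\lesssim\big(\|T\|_{\HS}+\|\widetilde T\|_{\HS}\big)\|T-\widetilde T\|_{\HS}=o(n^{1/4}).
\]
Since $\Lambda(r)=\Tr T+\Tr G(T)$, formulas \eqref{trace} and \eqref{tilde} prove \eqref{Lambda}.\qed

\end{document}
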